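\documentclass[11pt,a4paper]{article}

\usepackage[english]{babel}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}

\def\calr{\mathcal R}
\def\calrbar{\overline{\mathcal R}}
\def\calc{\mathcal C}
\def\calb{\mathcal B}
\def\calg{\mathcal G}
\def\Br{{\rm Br}}
\def\Aut{{\rm Aut}}
\def\ind{{\rm ind}}
\def\per{{\rm per}}
\def\ZZ{\mathbb Z}
\def\QQ{\mathbb Q}
\def\CC{\mathbb C}
\def\PP{\mathbb P}
\def\Gm{\mathbb G_m}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title{The period and the index of generic\\
cyclic covers and spin curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

Lopez \cite{lopez} has recently taken up the problem of finding the Brauer classes of the components of the moduli stack of curves with an automorphism of order $r$. Each component is a $\mu_r$-gerbe, and its Brauer class is the obstruction to defining the generic member over its field of moduli. She solves the problem when the quotient by the automorphism is a rational curve; the class is then either zero or the class of a conic. The prototype is Shimura's theorem \cite{shimura} that the generic hyperelliptic curve of even genus has no model over its field of moduli, whereas in odd genus a model exists (cf.~\cite{gorvi}, and also \cite{kmr}). For quotients of positive genus, the one case we know to have been treated is that of \'etale double covers, which is essentially contained in Fakhruddin's appendix to \cite{brv}. The same problem arises for $r$-spin curves. For these the period of the class, though not its index, can be extracted from the Picard groups computed by Randal-Williams \cite{rw}, provided the genus is at least $9$ and there are no marked points.

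Our aim is to compute the period and the index of the class, and of all its multiples, for cyclic covers with arbitrary ramification of curves of any genus, and for pointed $r$-spin curves of any genus $g\ge 2$. The answer depends on a single integer, a variant of the one which governs Poincar\'e bundles on the universal Picard variety \cite{mesram,melviv}. It tells exactly when the generic object is defined over its field of moduli, and how large an extension is needed when it is not. In contrast with the rational case, the index is unbounded for each fixed $r$. We also obtain the essential dimension of the stacks in question when $r$ is a prime power.

The upper bound for the index comes from natural vector bundles on the stack. The lower bound comes from test objects in the boundary which have many automorphisms. The link between indices and dimensions of representations goes back to Karpenko and Merkurjev \cite{karmer}, and stable curves with symmetric dual graphs have been used by Ma \cite{ma} to study the Brauer class on the Picard scheme. The ground field will be $\CC$, although we shall see that the formulas remain true over any subfield.

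We first fix notation and collect the known results we need. Choose integers $r\ge 2$, $g\ge 0$, $k\in\{0,1\}$, integers $m_1,\dots,m_s$, and positive integers $n_1,\dots,n_s$; we allow $s=0$. Put $n=\sum n_i$. We assume that $2g-2+n>0$ and that
\begin{equation}\label{degree}
k(2g-2)+\sum_{i=1}^s m_in_i=rd
\end{equation}
for some integer $d$. A \textit{root} over a scheme $S$ consists of a family $\pi:C\to S$ of smooth curves of genus $g$, disjoint relative divisors $D_1,\dots,D_s$, with $D_i$ \'etale of degree $n_i$ over $S$, a line bundle $L$ on $C$, and an isomorphism
$$
\varphi:L^r\longrightarrow\omega_\pi^k\left(\sum m_iD_i\right).
$$
Roots form a smooth separated Deligne--Mumford stack of dimension $3g-3+n$. We single out an irreducible component $\calr$ of this stack as follows.

When $k=0$ we take $0<m_1<\dots<m_s<r$. A root is then the same thing as a $\mu_r$-cover of $C$, with local monodromy $m_i$ along $D_i$ \cite{pardini}. The structure sheaf of the cover is the direct sum of the line bundles
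\begin{equation}\label{eigen}
L^{-a}\left(\sum\left\lfloor\frac{am_i}{r}\right\rfloor D_i\right),\qquad 0\le a<r.
\end{equation}
We let $\calr$ be the locus where the cover is connected, and assume that it is not empty. It is irreducible, by Nielsen's theorem that a periodic map of a closed connected surface is determined up to conjugacy by its order and its local monodromies \cite{nielsen} (cf.~also \cite{catanese}). Every component of the stack of curves with an automorphism of order $r$ is of this form.

When $k=1$ we take $g\ge 2$, and roots are pointed $r$-spin curves. By Theorem 3.3.1 of \cite{jarvis} they form an irreducible stack, which we call $\calr$, unless $r$ and all the $m_i$ are even. In the latter case there are two components, the \textit{even} and the \textit{odd} one, distinguished by the parity of $h^0(\theta)$, where $\theta$ is the theta characteristic
\begin{equation}\label{theta}
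\theta=L^{r/2}\left(-\sum\frac{m_i}{2}D_i\right),
\end{equation}
and $\calr$ may be either of them.

We set $r'=r/2$ if $\calr$ is an odd component, and $r'=r$ in all other cases. The integer alluded to above is
\begin{equation}\label{nu}
\nu=\gcd(2g-2,\ d-g+1,\ n_1,\dots,n_s).
\end{equation}
It is positive, since $2g-2+n>0$. For a prime $p$ and a positive integer $a$, we write $[a]_p$ for the largest power of $p$ dividing $a$.

Multiplication by $r$-th roots of unity on the fibers of $L$ embeds $\mu_r$ in the center of the automorphism group of every root. Hence $\mu_r$ acts on any coherent sheaf on an open substack of $\calr$. The sheaf has \textit{weight} $j$ if each $\zeta\in\mu_r$ acts as $\zeta^j$, the convention being that direct images of $L$ have weight $1$. For $j>0$, we let $I(j)$ be the greatest common divisor of the ranks of all vector bundles of weight $j$ on non-empty open substacks of $\calr$. It depends only on $j$ modulo $r$.

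The meaning of these numbers is clearest under the hypothesis
\begin{equation}\label{generic}
\text{a general point of $\calr$ has automorphism group $\mu_r$,}
\end{equation}
which holds as soon as a general $(C,D_1,\dots,D_s)$ has no non-trivial automorphisms, and in particular for $g\ge 3$. Let $R$ be the coarse space of $\calr$ and $K$ its function field, which is the field of moduli of the generic object of $\calr$. The restriction $\calg$ of $\calr$ to ${\rm Spec}\,K$ is then a $\mu_r$-gerbe, and has a class
$$
\alpha\in H^2(K,\mu_r)\subset\Br(K).
$$
The generic object has a model over an extension $K'$ of $K$ precisely when $K'$ splits $\alpha$. Recall that the period of a Brauer class is its order, and that its index is the smallest degree of a splitting field; the index divides the degree of every finite splitting field. The ranks of the bundles of weight $j$ on $\calg$ are exactly the multiples of the index of $j\alpha$ (cf.~\cite{lieblich}, Section 3.1.2), and each such bundle spreads out to an open substack of $\calr$. Therefore
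\begin{equation}\label{indexrank}
I(j)=\ind(j\alpha).
\end{equation}

It is not hard to bound $I(j)$ from above; for this we do not need (\ref{generic}). Let $\pi$ be the universal curve over $\calr$. On a suitable non-empty open substack, the sheaves
$$
R^a\pi_*L,\qquad R^a\pi_*(L\otimes\omega_\pi),\qquad \pi_*(L_{|D_i}),\qquad a=0,1,\quad i=1,\dots,s,
$$
are locally free and commute with base change. They all have weight $1$. By the Riemann--Roch theorem, $d-g+1$, $d+g-1$ and the $n_i$ are integral linear combinations of their ranks, and so is $\nu$. Given a prime $p$, one of these bundles, say $E$, thus has rank $e>0$ with $[e]_p\le[\nu]_p$.

Put $a=\gcd([e]_p,j)$. The bundle $F=\bigwedge^aE$ has weight $a$ and rank $\frac{e}{a}\binom{e-1}{a-1}$. The binomial coefficient is prime to $p$ by Lucas' theorem, so the $p$-part of the rank of $F$ is $[e]_p/a$. Now let $b=j/a$. Newton's formulas express the Adams operation $\psi^b(F)$, which has the same rank as $F$, as an integral combination of tensor products of exterior powers of $F$ of total degree $b$. These products have weight $j$, so $I(j)$ divides the rank of $F$. It follows that $[I(j)]_p$ divides $[\nu]_p/\gcd([\nu]_p,j)$.

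If $[r]_p$ divides $j$, then $j$ is congruent modulo $r$ to a positive multiple of $[\nu]_p$, and we conclude that $I(j)$ is prime to $p$. The only case in which $[r']_p$ divides $j$ while $[r]_p$ does not is when $\calr$ is an odd component, $p=2$, and $[r]_2$ divides $j+r/2$. By what we have just seen, there is then a bundle of odd rank and weight $j+r/2$. On a smaller open substack we may tensor it with $\pi_*\theta$, which has odd rank and weight $r/2$, and we find that $I(j)$ is odd. We have thus proved the following.

\begin{prop}\label{upper}
Let $j$ be a positive integer and $p$ a prime. Then $[I(j)]_p$ divides $[\nu]_p/\gcd([\nu]_p,j)$. Moreover, $[I(j)]_p=1$ when $[r']_p$ divides $j$.
\end{prop}

Our main result says that these bounds are always attained.

\begin{thm}\label{main}
For every positive integer $j$,
\begin{equation}\label{mainformula}
I(j)=\prod_p\frac{[\nu]_p}{\gcd([\nu]_p,j)},
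\end{equation}
where the product runs over the primes $p$ such that $[r']_p$ does not divide $j$. If (\ref{generic}) holds, this number is the index of $j\alpha$, and in particular
\begin{equation}\label{perind}
\per(\alpha)=\gcd(r',\nu),\qquad\qquad \ind(\alpha)=\prod_{p\,|\,r'}[\nu]_p.
\end{equation}
\end{thm}

What has to be added to Proposition \ref{upper} is the next lemma, which we shall prove at the end of the paper.

\begin{lemma}\label{lower}
Let $j$ be a positive integer and $p$ a prime such that $[r']_p$ does not divide $j$. Then the rank of every vector bundle of weight $j$ on a non-empty open substack of $\calr$ is divisible by $[\nu]_p/\gcd([\nu]_p,j)$.
\end{lemma}

The proposition and the lemma together give (\ref{mainformula}). This shows that $I(j)=1$ exactly when, for each $p$, either $[r']_p$ or $[\nu]_p$ divides $j$, that is, when $\gcd(r',\nu)$ divides $j$. In view of (\ref{indexrank}), the rest of the theorem follows. Notice that $\calr$ and the bundles used for Proposition \ref{upper} are defined over $\QQ$, while a bundle defined over a subfield of $\CC$ is subject to Lemma \ref{lower} after extension of scalars. Hence the theorem holds over every subfield of $\CC$.

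For $g=0$ we have $\nu=2$ when $d$ is odd and all the $n_i$ are even, which forces $r$ to be even, and $\nu=1$ otherwise. This is the criterion of \cite{lopez}. For $r$-spin curves without marked points, $\nu$ equals $(g-1)/r$, $4(g-1)/r$, or $2(g-1)/r$, according as $r$ is odd, twice an odd number, or divisible by $4$. Thus, for $g\ge 3$, the class of the generic even theta characteristic has period $2$ and index $[2g-2]_2$.

Call a root over an open subset $U$ of $R$ \textit{tautological} if its moduli map is the inclusion of $U$. One exists for some non-empty $U$ exactly when $\alpha=0$. We may therefore rephrase (\ref{perind}) as follows.

\begin{cor}\label{taut}
Assume (\ref{generic}). There is a tautological root over a non-empty open subset of $R$ if and only if $\gcd(r',\nu)=1$. In general, the generic object of $\calr$ has a model over an extension of degree $\prod_{p|r'}[\nu]_p$ of its field of moduli, and this number divides the degree of every finite extension over which it has a model.
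\end{cor}

When $r$ is prime we can forget the action and keep only the curve. This gives the analogue of Shimura's theorem for an arbitrary automorphism of prime order.

\begin{cor}\label{shimura}
Let $k=0$ and let $r=p$ be a prime. Suppose that the covers parametrized by $\calr$ have genus $\gamma\ge2$, and let $Z$ be the locus they fill in the coarse moduli space of curves of genus $\gamma$. Assume that the automorphism group of a general curve in $Z$ has order $p$. Then the generic curve of $Z$ fails to have a model over its field of moduli $\CC(Z)$ exactly in the following cases:
\begin{itemize}
\item[{\rm i)}] $p=2$ and $\gamma-g$ is even;
\item[{\rm ii)}] $p$ is odd, $p$ divides $g-1$ and all the $n_i$, and $p^2$ divides $\sum m_in_i$.
\end{itemize}
\end{cor}

To see this, let $X$ be a general curve in $Z$. The fiber of $R\to Z$ above $X$ is the set of isomorphisms $\mu_p\to\Aut(X)$ with the prescribed local monodromies. This is a torsor under a subgroup of $(\ZZ/p)^*$, so the degree of $K$ over $\CC(Z)$ divides $p-1$. The residual gerbe of the stack of curves at the generic point of $Z$ is banded by a form $A$ of $\ZZ/p$, and its pullback to $K$ is $\calg$. Since $H^2(\CC(Z),A)$ is killed by $p$, restriction to $K$ is injective on it. Thus there is no model exactly when $\alpha\neq0$, that is, when $p$ divides $\nu$. For odd $p$ this is condition ii), by (\ref{degree}). For $p=2$ we have $n=2d$ and $\gamma-g=d+g-1$, so that $\nu=\gcd(2g-2,\gamma-g)$, and we get condition i).

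The last consequence we wish to draw concerns essential dimension. By Theorem 6.1 of \cite{brv}, the essential dimension of a smooth, integral, separated Deligne--Mumford stack in characteristic zero is the sum of its dimension and of the essential dimension of its generic gerbe. By Theorem 4.1 of the same paper, a $\mu_r$-gerbe over a field whose index is $1$ or a prime power has essential dimension equal to the index. Combining these facts with Theorem \ref{main} yields the following.

\begin{cor}\label{essdim}
Assume (\ref{generic}), and suppose that $\gcd(r',\nu)$ has at most one prime factor, as is the case when $r$ is a prime power. Then the essential dimension of $\calr$ is
$$
3g-3+n+\prod_{p\,|\,r'}[\nu]_p.
$$
In particular, for $g\ge 3$ the stack of even spin curves of genus $g$ has essential dimension $3g-3+[2g-2]_2$, and the stack of odd ones has essential dimension $3g-2$.
\end{cor}

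It remains to establish the lemma.

\medskip
\noindent\textit{Proof of Lemma \ref{lower}}. We put $q=[\nu]_p$, and may assume that $q>1$. We shall use the compactification of the stack of roots by \textit{twisted roots}. These are defined like roots, except that $C$ is replaced by a balanced twisted nodal curve $\calc$, with non-trivial stabilizers only at the nodes. One requires that the $D_i$ lie in the smooth locus, that the coarse curve, marked by the $D_i$, be stable, and that the stabilizers act faithfully on the fibers of $L$. By the \textit{order} of a node we mean the order of its stabilizer. Twisted roots form a smooth Deligne--Mumford stack in which ordinary roots are dense; see \cite{acv} for $k=0$ and \cite{abrjar} for $k=1$. The closure $\calrbar$ of $\calr$ is thus a connected component of it.

Let $E$ be a vector bundle of weight $j$ on a non-empty open substack of $\calr$. Extend it to a coherent sheaf on $\calrbar$, and let $\overline E$ be the summand of weight $j$ of the extension. Let $\xi$ be any point of $\calrbar$. Since $\calrbar$ is smooth, only finitely many of the spaces ${\rm Tor}_a(\overline E,\CC(\xi))$ are non-zero, and the alternating sum of their dimensions is the rank of $E$. Each of them is a representation of $\Aut(\xi)$ of weight $j$. So it is enough to find one point $\xi$ of $\calrbar$ with the following property:
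\begin{equation}\label{goal}
\begin{gathered}
\text{every representation of $\Aut(\xi)$ of weight $j$}\\
\text{has dimension divisible by $q/\gcd(q,j)$.}
\end{gathered}
\end{equation}

We need a description of some automorphisms of a twisted root $\xi=(\calc,D_i,L,\varphi)$; they are built from the ghost automorphisms of \cite{acv}. Let $P$ be the complement of the zero section in the total space of $L$. As the stabilizers act faithfully on $L$, the stack $P$ is an algebraic space, and $\calc=[P/\Gm]$. An automorphism of $\xi$ is the same as a $\Gm$-equivariant automorphism of $P$ which respects the $D_i$ and $\varphi$, and these two conditions can be checked away from the nodes. Above a node of order $t$, the surface $P$ has two smooth branches, glued along an orbit isomorphic to $\Gm/\mu_t$.

Let $V$ be the set of components of $\calc$. Let $T\subset\mu_r^V$ be the group of those $(\zeta_v)$ such that $\zeta_v/\zeta_w\in\mu_t$ whenever $v$ and $w$ meet at a node of order $t$. Multiplying by $\zeta_v$ above each component $v$ is compatible with the gluings and with $\varphi$. This embeds $T$ in $\Aut(\xi)$, and the diagonal of $T$ is the central subgroup $\mu_r$. By equivariance, every automorphism of $\xi$ normalizes $T$, and permutes its coordinates in the same way as it permutes the components of $\calc$.

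Suppose now that $\Gamma$ is a group of $q$ permutations of $V$, all induced by automorphisms of $\xi$, and that $T'$ is a $\Gamma$-invariant subgroup of $T$. In any representation of $\Aut(\xi)$, characters of $T'$ in the same $\Gamma$-orbit occur with the same multiplicity. Hence (\ref{goal}) holds provided that
\begin{equation}\label{stab}
\begin{gathered}
\text{if a character of $T'$ occurs in a representation of weight $j$,}\\
\text{then the order of its stabilizer in $\Gamma$ divides $j$.}
\end{gathered}
\end{equation}

We set $l=r'$ if $p=2$, and $l=r$ if $p$ is odd, and we write $u=[l]_p$. In both cases $u=[r']_p$, so $u$ does not divide $j$; in particular, $p$ divides $l$. We shall use twice the remark that, if $\sigma$ is a power of $p$ and the class of $j$ in $\ZZ/u$ is a multiple of $\sigma$, then $\sigma<u$, and therefore $\sigma$ divides $j$. The construction of $\xi$ depends on whether $q$ divides $g-1$ or not.

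\smallskip
Suppose first that $q$ \textit{divides} $g-1$. Then $g\ge 1$, and $q$ divides $d$ and the $n_i$. Take a smooth curve $B$ of genus $h=(g-1)/q$, disjoint reduced divisors $D_i^B$ on it of degrees $n_i/q$, and two further points $x$, $y$. Let $\calb$ be obtained from $B$ by extracting $l$-th roots $\tilde x$ and $\tilde y$ of $x$ and $y$. By (\ref{degree}), the line bundle
$$
\omega_B(x+y)^k\left(\sum m_iD_i^B-\frac rl(x-y)\right)
$$
has degree $r(d/q)$, and hence has an $r$-th root $N$ on $B$. Then $L_B=N(\tilde x-\tilde y)$ is an $r$-th root of $\omega_B(x+y)^k(\sum m_iD_i^B)$ on $\calb$.

Take $q$ copies of $(\calb,D_i^B,L_B)$, indexed by $\ZZ/q$. Arrange them in a ring by attaching the point $y$ of copy $v$ to the point $x$ of copy $v+1$. To do so we must identify equivariantly the orbits above $y$ and above $x$, both of which are isomorphic to $\Gm/\mu_l$. The resulting node is balanced, because $\tilde x$ and $\tilde y$ appear in $L_B$ with opposite signs. Multiplying the identification by a scalar $c$ multiplies the induced gluing of $L^r$ by $c^r$, so we can arrange for the latter to be the gluing of $\omega_\calc^k(\sum m_iD_i)$. We use one and the same identification at all the nodes.

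The ring has genus $qh+1=g$, and it is stable since $2h+n/q>0$. We have thus constructed a twisted root $\xi$, and the rotations of the ring are automorphisms of it. Take $\Gamma=\ZZ/q$ and $T'=\mu_u^V$. A character of $T'$ which occurs in weight $j$ is a collection $(a_v)$ of elements of $\ZZ/u$ with sum $j$. Its stabilizer $\Sigma$ acts freely on $V$, and $a_v$ is constant along the orbits. So $j$ is a multiple of $|\Sigma|$ in $\ZZ/u$, and (\ref{stab}) follows.

\smallskip
Suppose next that $q$ \textit{does not divide} $g-1$. Since $q$ divides $2g-2$ and $d-g+1$, we have $p=2$, and both $(2g-2)/q$ and $2d/q$ are odd. Moreover $r$ is even and $g\ne1$. If $g\ge 2$, write $(2g-2)/q=2h+1$. Take $B$ of genus $h$, divisors $D_i^B$ as before, and three further points $x$, $y$, $z$. Form $\calb$ by extracting $l$-th roots of $x$ and $y$ and a square root $\tilde z$ of $z$. The line bundle
$$
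\omega_B(x+y+z)^k\left(\sum m_iD_i^B-\frac rl(x-y)-\frac r2z\right)
$$
has degree $r(d/q-1/2)$, which is a multiple of $r$. Let $N$ be an $r$-th root of it, and put $L_B=N(\tilde x-\tilde y+\tilde z)$.

Using $x$ and $y$ as above, make a ring out of $q/2$ copies of $\calb$; when $q=2$, this is a single copy with $y$ attached to $x$. Then take two copies of this ring and, for each $v\in\ZZ/(q/2)$, attach to each other the points $z$ of their $v$-th components. We identify the orbit above $z$ in the first ring with the one in the second by multiplication by a scalar $c$ independent of $v$. Compatibility with $\omega_\calc^k(\sum m_iD_i)$ amounts to $c^r=(-1)^k$, and we choose $c$ accordingly. The outcome is a twisted root $\xi$ of genus $qh+q/2+1=g$.

If $g=0$, then $k=0$, $q=2$, and $n\geq 4$. We proceed in the same way with $B=\PP^1$, omitting $x$ and $y$, so that each ring is replaced by a single copy of $\calb$. This carries $n/2\ge 2$ marked points, so the curve is again stable.

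The simultaneous rotations of the two rings are automorphisms of $\xi$. There is also an automorphism exchanging the rings: map the first to the second by multiplication by $c^2$, and the second to the first by the identity. This respects the identifications above $z$, and it respects $\varphi$ since $c^2\in\mu_r$. We may therefore take $\Gamma=\ZZ/(q/2)\times\ZZ/2$. We let $T'$ be the product, over $v\in\ZZ/(q/2)$, of the groups
$$
T'_v=\{(\zeta_1,\zeta_2)\in\mu_u\times\mu_u:\zeta_1=\pm\zeta_2\},
$$
where $\zeta_1$ and $\zeta_2$ act above the $v$-th components of the two rings.

Let $\chi$ be a character of $T'$ which occurs in weight $j$, and let $b_v\in\ZZ/u$ be its restriction to the diagonal of $T'_v$. Then $\sum b_v=j$. Let $\Sigma\subset\Gamma$ be the stabilizer of $\chi$, and $\Sigma'$ its image in $\ZZ/(q/2)$. The $b_v$ are constant along the cosets of $\Sigma'$. If $\Sigma$ does not contain the exchange of the rings, then $|\Sigma|=|\Sigma'|$. If it does, then $|\Sigma|=2|\Sigma'|$, and $\chi$ takes the same value $\pm1$ on the elements $(-1,1)$ and $(1,-1)$ of $T'_v$. It is then trivial on $(-1,-1)$, so that every $b_v$ is even. In either case $j$ is a multiple of $|\Sigma|$ in $\ZZ/u$, and (\ref{stab}) follows once more.

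\smallskip
We must still check that $\xi$ can be chosen in the component $\calrbar$. Assume first that $k=0$. If $g=0$ the whole stack of roots is irreducible, and there is nothing to prove. If $g\ge1$, every component of $\calc$ passes through a node of order $l=r$. For $0<a<r$ the stabilizer of such a node acts non-trivially on the line bundle (\ref{eigen}), so all sections of the latter vanish there. On the other hand, the degree of this bundle on each component is
$$
-\sum_i\left(\frac{am_i}{r}-\left\lfloor\frac{am_i}{r}\right\rfloor\right)\frac{n_i}{q}\le0.
$$
Hence it has no non-zero sections. By semicontinuity the same is true for the nearby smooth roots, which therefore define connected covers, as required.

Assume finally that $k=1$. We need only consider the case when $r$ and all the $m_i$ are even. Formula (\ref{theta}) then defines a square root $\theta$ of $\omega_\calc$. The parity of $h^0(\theta)$ is locally constant in families also when the curves degenerate (cf.~\cite{cornalba}, \cite{jarvis}), so it suffices to compute it at $\xi$.

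Consider the first construction, with $l=r$. The stabilizers of the nodes act non-trivially on $\theta$, so sections of $\theta$ vanish at the nodes and can be chosen independently on each component. Thus
\begin{equation}\label{parity}
h^0(\calc,\theta)=q\,h^0(B,\theta_B),
\end{equation}
where $\theta_B$, the direct image of $\theta_{|\calb}$, is a theta characteristic on $B$. If $p=2$ this number is even, and so is the component $\calr$, because $r'=l=r$. If $p$ is odd, it has the parity of $\theta_B$. Now $N$ may be altered by any $r$-torsion line bundle, and hence $\theta_B$ by any $2$-torsion one. Since $h\ge1$, we can achieve whichever parity is needed.

Consider now the first construction with $l=r/2$, so that $p=2$ and $\calr$ is odd. The stabilizers act trivially on $\theta$, which therefore descends to the coarse curve. Its restriction to each component is a square root $\vartheta$ of $\omega_B(x+y)$. We argue as in \cite{harris}. Riemann--Roch and duality give
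$$
h^0(\vartheta)=h^0(\vartheta(-x-y))+1.
$$
Let $f$ be a section of $\vartheta$ which is not a section of $\vartheta(-x-y)$. The differential $f^2$ has opposite residues at $x$ and $y$. Hence $f$ vanishes at neither point, and the gluing of $\theta$ sends $f(y)$ to $\varepsilon f(x)$, where the sign $\varepsilon=\pm1$ is the same at all nodes. A section of $\theta$ is given on the $v$-th component by $c_vf$ plus an arbitrary section of $\vartheta(-x-y)$, subject to the conditions $c_{v+1}=\varepsilon c_v$. As $q$ is even, these have a one-dimensional space of solutions. So $h^0(\theta)=q\,h^0(\vartheta(-x-y))+1$ is odd, as it should be.

There remains the second construction. Dividing (\ref{degree}) by $q$, we get
$$
\frac r2\cdot\frac{2d}{q}=\frac{2g-2}{q}+\sum m_i\frac{n_i}{q}.
$$
The right-hand side is odd, hence so is $r/2$. Since $p=2$ divides $r'$, the component $\calr$ must be the even one, and $l=r$. The stabilizers of all the nodes, whether of order $r$ or of order $2$, then act non-trivially on $\theta$. Therefore (\ref{parity}) holds, and $h^0(\theta)$ is even.

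In every case we have found a point of $\calrbar$ satisfying (\ref{goal}).

\hfill q.e.d.

\begin{thebibliography}{99}

\bibitem{acv}
D.~Abramovich, A.~Corti, A.~Vistoli, \textit{Twisted bundles and admissible covers}, Comm. Algebra \textbf{31} (2003), 3547--3618.

\bibitem{abrjar}
D.~Abramovich, T.~J.~Jarvis, \textit{Moduli of twisted spin curves}, Proc. Amer. Math. Soc. \textbf{131} (2003), 685--699.

\bibitem{brv}
P.~Brosnan, Z.~Reichstein, A.~Vistoli, \textit{Essential dimension of moduli of curves and other algebraic stacks}, with an appendix by N.~Fakhruddin, J. Eur. Math. Soc. \textbf{13} (2011), 1079--1112.

\bibitem{catanese}
F.~Catanese, \textit{Irreducibility of the space of cyclic covers of algebraic curves of fixed numerical type and the irreducible components of ${\rm Sing}(\overline{\mathfrak M}_g)$}, arXiv:1011.0316.

\bibitem{cornalba}
M.~Cornalba, \textit{Moduli of curves and theta-characteristics}, in: Lectures on Riemann surfaces (Trieste, 1987), World Scientific, 1989, 560--589.

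\bibitem{gorvi}
S.~Gorchinskiy, F.~Viviani, \textit{A note on families of hyperelliptic curves}, arXiv:0802.0635.

\bibitem{harris}
J.~Harris, \textit{Theta-characteristics on algebraic curves}, Trans. Amer. Math. Soc. \textbf{271} (1982), 611--638.

\bibitem{jarvis}
T.~J.~Jarvis, \textit{Geometry of the moduli of higher spin curves}, Internat. J. Math. \textbf{11} (2000), 637--663.

\bibitem{karmer}
N.~Karpenko, A.~Merkurjev, \textit{Essential dimension of finite $p$-groups}, Invent. Math. \textbf{172} (2008), 491--508.

\bibitem{kmr}
P.~Kundu, J.~Mukherjee, D.~Raychaudhury, \textit{Tautological families of cyclic covers of projective spaces}, arXiv:2111.06043.

\bibitem{lieblich}
M.~Lieblich, \textit{Twisted sheaves and the period-index problem}, Compos. Math. \textbf{144} (2008), 1--31.

\bibitem{lopez}
R.~Lopez, \textit{The Brauer group of $BG$ and gerbe structures of moduli spaces}, arXiv:2601.05370.

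\bibitem{ma}
Q.~Ma, \textit{Brauer class over the Picard scheme of totally degenerate stable curves}, arXiv:1911.04186.

\bibitem{melviv}
M.~Melo, F.~Viviani, \textit{The Picard group of the compactified universal Jacobian}, Doc. Math. \textbf{19} (2014), 457--507.

\bibitem{mesram}
N.~Mestrano, S.~Ramanan, \textit{Poincar\'e bundles for families of curves}, J. Reine Angew. Math. \textbf{362} (1985), 169--178.

\bibitem{nielsen}
J.~Nielsen, \textit{Die Struktur periodischer Transformationen von Fl\"achen}, Danske Vid. Selsk. Mat.-Fys. Medd. \textbf{15} (1937), no.~1.

\bibitem{pardini}
R.~Pardini, \textit{Abelian covers of algebraic varieties}, J. Reine Angew. Math. \textbf{417} (1991), 191--213.

\bibitem{rw}
O.~Randal-Williams, \textit{The Picard group of the moduli space of $r$-Spin Riemann surfaces}, Adv. Math. \textbf{231} (2012), 482--515.

\bibitem{shimura}
G.~Shimura, \textit{On the field of rationality for an abelian variety}, Nagoya Math. J. \textbf{45} (1972), 167--178.

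\end{thebibliography}

\end{document}
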